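# The Approximation Threshold for Nash Equilibria in Large Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-player game is $\gamma$-large if no player can change another player's payoff by more than $\gamma$. We determine how well Nash equilibria of $c/n$-large games can be approximated with payoff queries, for every constant $c$. For $c=1$ the threshold is exactly $1/2$. Above it, $O(k)$ queries suffice for $k$ actions, independently of $n$. Below it, $2^{\Omega(n)}$ queries are necessary, already with a constant number of actions. For pure and well-supported equilibria the threshold at $c=1$ is $1$, so no nontrivial approximation is possible, although pure $o(1)$-equilibria always exist. For two actions we prove a $2^{\Omega(n)}$ lower bound at constant accuracy, and we improve the achievable accuracy from about $1/8$ to $1/16$.

## 1. Introduction

Consider a game with $n$ players, $k$ actions each, and payoffs in $[0,1]$. It is *$\gamma$-large*, or $\gamma$-Lipschitz, if a change of action by one player changes the payoff of any other player by at most $\gamma$. A *query* names a pure profile and returns all $n$ payoffs.

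The regret of action $b$ for player $i$ at a mixed profile $p$ is
$$r_i(b,p)=\max_{b'}u_i(b',p_{-i})-u_i(b,p_{-i}).$$
The profile is an *$\varepsilon$-NE* if $\mathbb E_{b\sim p_i}r_i(b,p)\le\varepsilon$ for all $i$. It is an *$\varepsilon$-WSNE* (well-supported) if $r_i(b,p)\le\varepsilon$ for all $i$ and all $b$ in the support of $p_i$. A pure $\varepsilon$-NE is an $\varepsilon$-WSNE.

### Previous results

In general games, finding an $\varepsilon$-NE for a small constant $\varepsilon$ takes $2^{\Omega(n)}$ queries. This is due to Rubinstein [15], following [2, 5]. Large games have long been a candidate for escaping this bound. Azrieli and Shmaya [1] showed that they have pure $\gamma\sqrt{8n\log(2kn)}$-equilibria.

Goldberg, Marmolejo-Cossío and Wu [10] gave algorithms for $\gamma=c/n$ with query complexity logarithmic in $n$.

- For two actions and $c=1$, they approach $\varepsilon=1/8$, and $137/1100$ if the players communicate.
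- For arbitrarily many actions, they approach $\varepsilon=c$ when $c\le 1/2$ and $\varepsilon=1-1/(4c)$ otherwise. This is $3/4$ at $c=1$.

They asked how far the approximation can be improved, whether pure or well-supported equilibria can be found, and whether there are lower bounds. Babichenko's survey [3] also raises the question for pure equilibria.

Goldberg and Katzman proved a lower bound of $\gamma^2\,2^{\Omega(n\gamma/\varepsilon)}$ queries for pure equilibria [8]. They also proved PPAD-completeness at constant $\varepsilon$ for polymatrix games with $\gamma=n^{-a}$, where $2/3<a<1$ [9]. Neither result gives anything for $\gamma=c/n$ and constant $\varepsilon$. To my knowledge, it was open whether $O(\log n)$ queries suffice there for every constant $\varepsilon$.

### New results

Define
$$\varepsilon_{\rm NE}(c)=\int_0^1\min(1,cx)\,dx=\begin{cases}c/2,&c\le1,\\ 1-\frac1{2c},&c\ge1,\end{cases}\qquad\qquad \varepsilon_{\rm WS}(c)=\min(1,c).$$

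**Theorem 1 (sharp thresholds).** Fix $c,\alpha>0$ and consider $c/n$-large games. Implied constants depend only on $c$ and $\alpha$.

**(a)** For every $k$, there is a randomized algorithm that makes $O(k)$ queries and finds both an $(\varepsilon_{\rm NE}(c)+\alpha)$-NE and a pure $(\varepsilon_{\rm WS}(c)+\alpha)$-NE. It fails with probability at most $O(nk)e^{-\Omega(n)}$.

**(b)** There are constants $k$ and $c_0>0$ such that, for large $n$, finding an $(\varepsilon_{\rm NE}(c)-\alpha)$-NE of every $k$-action game requires $2^{c_0n}$ queries. This holds even for randomized algorithms that succeed with probability only $2^{-c_0n}$. The same is true for $(\varepsilon_{\rm WS}(c)-\alpha)$-WSNE, and hence for pure equilibria.

The dynamics behind (a) are completely uncoupled: each player sees only her own payoffs. The lower bound (b) allows arbitrary centralized algorithms.

**Theorem 2 (two actions).** Consider $1/n$-large games with $k=2$.

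**(a)** There is an absolute constant $\varepsilon_0>0$ such that finding an $\varepsilon_0$-NE requires $2^{\Omega(n)}$ randomized queries.

**(b)** For every $\varepsilon>1/16$, an $\varepsilon$-NE can be found with $O_\varepsilon(1)$ queries, with probability $1-o(1)$.

**Theorem 3 (computational hardness).** Fix $c,\alpha>0$. For some constant $k$, it is PPAD-hard to find a pure $(\varepsilon_{\rm WS}(c)-\alpha)$-NE of a $k$-action $c/n$-large game given by a circuit. Finding an $(\varepsilon_{\rm NE}(c)-\alpha)$-NE is PPAD-hard under randomized reductions.

The constant $k$ in Theorem 1(b) grows rapidly as $\alpha\to0$. We do not determine the threshold for each fixed $k$. For $k=2$, the range between $\varepsilon_0$ and $1/16$ remains open.

### Sources of the techniques

The algorithm for Theorem 1(a) is an adaptive version of the block update of [10]. The lower bounds use the path construction of Hirsch, Papadimitriou and Vavasis [12], together with Rubinstein's idea of embedding it by an error-correcting code [15].

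The main work is to amplify a tiny gap to the optimal one while losing only a factor $1+\eta$ in the largeness parameter. This uses the halving algorithm [13] and the compactness of two-step neighbourhoods, an idea from Lovász and Szegedy [14]. Online learning also appears in hardness proofs for sparse equilibria [4, 7]. A different amplification, for games with no constraint on influence, appears in [6].

## 2. Preliminaries

Write $\mathrm{TV}$ for total variation distance, and let $d(p,p')=\frac1n\sum_i\mathrm{TV}(p_i,p'_i)$. In a $c/n$-large game, coupling gives
$$|u_i(b,p_{-i})-u_i(b,p'_{-i})|\le c\,d(p,p').\tag{1}$$
If a pure profile $a$ is drawn from $p$, McDiarmid's inequality gives
$$\Pr\big[|u_i(b,a_{-i})-u_i(b,p_{-i})|>t\big]\le2e^{-2t^2n/c^2}.\tag{2}$$

**Purification.** Fix $k$ and draw $a\sim p$. By (2) with $t=n^{-1/3}$, the following hold with probability $1-o(1)$.

- If $p$ is an $\varepsilon$-WSNE, then $a$ is a pure $(\varepsilon+o(1))$-NE.
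- If $p$ is an $\varepsilon$-NE, then the average regret of the players at $a$ is at most $\varepsilon+o(1)$. Here we also apply Hoeffding's inequality to the independent variables $r_i(a_i,p)$.

**Estimation.** All $nk$ values $u_i(b,p_{-i})$ can be estimated to within $\beta$ using $k\lceil2c/\beta\rceil$ queries. Draw $a\sim p$ once, and split the players into $\lceil2c/\beta\rceil$ nearly equal groups. For each group and each action $b$, query $a$ with that group switched to $b$.

A member $i$ of the group then receives a payoff within $\beta/2$ of $u_i(b,a_{-i})$. By (2), all estimates are within $\beta$ except with probability $2nk\,e^{-\beta^2n/(2c^2)}$.

## 3. The algorithm: proof of Theorem 1(a)

It suffices to obtain additive error $O(\alpha)$, for $\alpha<1$. Put
$$c_1=c+\alpha,\qquad \beta=\alpha^3/4,\qquad T=\lceil2(1+c)/\alpha^3\rceil.$$

Start from any profile $p^0$. In round $t=0,\dots,T$, obtain estimates $\hat u^t_i(b)\in[0,1]$ of $u_i(b,p^t_{-i})$, and assume that all are within $\beta$. Let $M^t_i=\max_b\hat u_i^t(b)$ and $\hat r^t_i(b)=M^t_i-\hat u^t_i(b)$.

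Each player has a circle of circumference $c_1$, painted with actions, and a pointer on the circle.

- In round $0$, she paints the whole circle with an action maximizing $\hat u^0_i$.
- In round $t\ge1$, she advances the pointer by
$$\Delta_i^t=\max_b\big(\hat r^t_i(b)-\hat r_i^{t-1}(b)\big)\ge0$$
and paints the traversed arc with an action maximizing $\hat u^t_i$.

Her next strategy $p_i^{t+1}$ is the action at a uniformly random point of the circle.

**Regret.** After round $t$, the action $b$ at distance $x\in[0,c_1)$ behind the pointer satisfies $\hat r^t_i(b)\le x$. Indeed, either the point was just painted, or its distance grew by $\Delta^t_i$ while its estimated regret grew by at most $\Delta_i^t$.

So under $p_i^{t+1}$, the estimated regret $\hat r^t_i$ has mean at most $\varepsilon_{\rm NE}(c_1)$ and maximum at most $\varepsilon_{\rm WS}(c_1)$.

**Movement.** Let $d_t=d(p^t,p^{t+1})$. For $t\ge1$ we have $c_1d_t\le\frac1n\sum_i\Delta^t_i$. By (1),
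$$\Delta^t_i\le M^t_i-M^{t-1}_i+c\,d_{t-1}+2\beta.$$
Averaging over $i$ and summing over $t$ gives
$$(c_1-c)\sum_{t=1}^Td_t\le1+c+2\beta T\le\alpha^3T.$$
Hence $d_t\le\alpha$ in all but an $\alpha$ fraction of the rounds.

In any such round, $r_i(b,p^{t+1})\le\hat r^t_i(b)+2\beta+2c\alpha$. So $p^{t+1}$ is an $(\varepsilon_{\rm NE}(c)+O(\alpha))$-NE and an $(\varepsilon_{\rm WS}(c)+O(\alpha))$-WSNE. Output this profile and one sample from it. By (2), the sample is a pure $(\varepsilon_{\rm WS}(c)+O(\alpha))$-NE with the stated probability. ∎

## 4. A hard fixed-point problem on sparse vectors

Let $G$ be a directed graph on $V$ with in-degrees and out-degrees at most one, no loops or 2-cycles, and a known vertex $v_0$ of in-degree zero and out-degree one. An *end* is a vertex other than $v_0$ of total degree one. A vertex is *revealing* if it is an end or is adjacent to one. A *vertex query* returns the predecessor and successor of a vertex.

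**Lemma 4.** Let $T=\lfloor|V|^{1/3}\rfloor$. Let $G$ consist of a uniformly random path $v_0,v_1,\dots,v_T$ and isolated vertices. An algorithm making at most $T/2$ vertex queries queries a revealing vertex with probability $O(1/T)$.

*Proof.* Call a query lucky if it hits a path vertex, other than $v_0$, that has not appeared in an earlier answer. Without a lucky query, the algorithm cannot get past $v_{T/2}$. Before the first lucky query, the unseen part of the path is uniform among the unseen vertices. So each query is the first lucky one with probability at most $T/(|V|-2T)$. ∎

Let $W=\{w\in\mathbb R_{\ge0}^V:\sum_vw_v\le1\}$.

**Lemma 5.** There is a map $f:W\to W$ with the following properties.

1. It is $70$-Lipschitz in $\|\cdot\|_\infty$.
2. The value $f(w)$ is determined by $w$ and vertex queries to $\operatorname{supp}w$. Its support has at most three vertices, each of which is $v_0$, a vertex of $\operatorname{supp} w$, or a neighbour of such a vertex.
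3. If $\|f(w)-w\|_\infty\le1/20$, then $\operatorname{supp}w$ contains a revealing vertex.

*Proof.* Identify each vertex $v$ with the unit vector $e_v$, and each edge with a segment. For a point $\lambda$ on an edge and $|s|\le1$, let $\lambda\oplus s$ be the point $s$ edge lengths further along the graph, stopping if the path ends.

Let $\phi(w)=\max_{(u,v)\in G}(w_u+w_v)$. If $\phi(w)\ge0.7$, let $\lambda(w)$ be the vector $((w_v-\frac13)^+)_v$, normalized to have sum one. It lies on every edge of mass at least $0.7$, and the normalizing sum is at least $1/30$. Define
$$f(w)=\begin{cases}e_{v_0},&\phi\le0.7,\\ (8-10\phi)\,e_{v_0}+(10\phi-7)\,(\lambda\oplus(-1)),&0.7\le\phi\le0.8,\\ \lambda\oplus(20\phi-17),&0.8\le\phi\le0.9,\\ \lambda\oplus1,&\phi\ge0.9.\end{cases}$$

Property 2 is immediate. For property 1, note that $f$ is continuous and $\phi$ is $2$-Lipschitz. On the convex set where a given edge has mass at least $0.7$, the position of $\lambda$ along that edge is $30$-Lipschitz. So along any segment, $f$ is piecewise Lipschitz with constant at most $30+40$.

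For property 3, suppose $\|f(w)-w\|_\infty\le1/20$. Then $\phi>0.7$, because $f(w)=e_{v_0}$ would force $\phi\ge0.95$. Let $(u,v)$ be an edge of mass $\phi$, and suppose that neither $u$ nor $v$ is an end.

- Suppose $\phi\ge0.8$. Then $f(w)$ lies on an edge, so $\phi\ge0.9$ and $f(w)=\lambda\oplus1$. Thus $f(w)_u=0$, so $w_u\le1/20$ and $\lambda=e_v$. Then $f(w)_v=0$ as well, so $\phi\le0.1$.
- Suppose $\phi<0.8$. If $u=v_0$, then $f(w)=e_{v_0}$, so $\phi\ge0.95$. Otherwise $u$ has a predecessor. We have $f(w)_v=0$, so $\lambda=e_u$. Then $f(w)_u=0$ as well, so $\phi\le0.1$.

Every case is contradictory. So $u$ and $v$ are both revealing, and at least one is in $\operatorname{supp}w$. ∎

## 5. The sharp lower bound: proof of Theorem 1(b)

### 5.1 Overview

A player's action will be a *belief*: a distribution over a finite set of messages. The game converts each belief into a random published message. A player is paid according to the distance between her belief and the distribution of all published messages. She contributes $1/n$ of that distribution, which is why the game is large.

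We design the messages so that, unless a revealing vertex has been found, there is no set of players in which every belief has $\eta$-overlap with what that set publishes. The players can then be ordered so that each predicts essentially only the messages of earlier players. The errors of their beliefs are therefore at least as large as an even spread over $[0,1]$. This gives both thresholds.

The difficulty is that a belief with overlap $\eta$ can be arbitrary on the rest of its mass. To handle this, messages relay samples of other messages, and a learning algorithm extracts the correct part.

### 5.2 Constants

**Lemma 6.** For all $\eta,\delta>0$ there is an integer $N$ with the following property. Let $\nu$ and $P$ be measures of total mass at most one on finite sets $S$ and $\Omega$. For each $i\in S$, let $K(i,\cdot)\le\nu/\eta$ and $\rho_i\le P/\eta$ be probability distributions on $S$ and $\Omega$. Then $S$ can be split into at most $N$ classes so that, within each class, the distributions $\Gamma_i=\sum_jK(i,j)\rho_j$ are at $\ell_1$-distance at most $\delta$.

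*Proof.* The operator $L^2(\nu)\to L^2(P)$ with kernel $\rho_j(x)/P(x)$ has Hilbert–Schmidt norm at most $1/\eta$. So at most $16/(\delta^2\eta^4)$ of its singular values exceed $\delta\eta/4$. It maps $K(i,\cdot)/\nu$, which has norm at most $1/\eta$, to $\Gamma_i/P$.

All these densities therefore lie within $\delta/4$ of a ball of radius $\eta^{-2}$ in a subspace of bounded dimension. Cover that ball by $N$ balls of radius $\delta/4$, and use $\|\cdot\|_{L^1(P)}\le\|\cdot\|_{L^2(P)}$. ∎

Fix a small $\eta>0$. Choose the following constants in order. All depend only on $\eta$.

- $D=10^4$ and $\delta=1/(4D)$. Take $N$ from Lemma 6, and let $h=400N$.
- $M$ is a sufficiently large integer.
- $R_0=\lceil\ln^2M\rceil$, $R=\lceil2R_0/\eta\rceil$, and $J=R+R^2+\dots+R^h$. Note that $J/M\to0$ as $M\to\infty$.
- $B=2^JM(JD+1)^{DM}$ and $s=(J+1)BMD$.
- $\tau_1=\eta^2/(2D)$, and $\tau$ is defined by $\ln(\tau_1/(2\tau))=4s/\eta$.
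- $m=\lceil4s/\tau\rceil$, $\zeta=\eta\tau/(32m^3)$, and $q\ge2/\zeta$ is a power of two.

Let $n$ be large. Fix a set $V$ of size $2^{\Omega(n)}$ and hash maps $z_1,\dots,z_n:V\to[q]$ such that
$$\text{for all }u\ne v,\quad z_i(u)=z_i(v)\text{ for at most }\zeta n\text{ players }i.\tag{3}$$
By Hoeffding's inequality, random maps satisfy (3) with positive probability when $|V|=\lfloor e^{\zeta^2n/4}\rfloor$. Let $G$ be a graph on $V$ as in Section 4, and let $f$ be its map.

### 5.3 Messages and the learner

The following objects are defined over any set of *names*. We use both $V$ and $[q]$ as name sets.

- A *word* is a $D$-tuple whose entries are names, the padding symbol $\bot$, or the erasure symbol $*$.
- A *key* is a sequence of fewer than $M$ words.
- A *table* is a list of at most $B$ pairs (key, word).
- A *message* is a complete $R$-ary tree of depth $h$ with a table at every node.
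- A *bundle* is a message without its root table. It has $J$ tables.

A message contains at most $s$ names. To *erase* a name is to replace all its occurrences by $*$. The map $z_i$ acts on messages name by name.

A word over $V$ represents the vector in $W$ whose $v$-th coordinate is the number of occurrences of $v$, divided by $D$. For $w\in W$, let $[w]$ be the word with $\lfloor Dw_v\rfloor$ copies of each $v$, in a fixed order and padded with $\bot$. Call such words *clean*. For a table $\sigma$, let $\sigma[\kappa]$ be the vector represented by the word in the first pair with key $\kappa$. If there is no such pair, let $\sigma[\kappa]=0$.

The **learner** computes a table from a bundle over $V$. A *hypothesis* is a nonempty set $A$ of the $J$ non-root nodes. Write $A[\kappa]$ for the average of $\sigma[\kappa]$ over the tables at these nodes. Call $A$ *consistent* with a sequence of clean words $(y_1,\dots,y_\ell)$ if, for each $t\le\ell$,
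$$\|A[y_1,\dots,y_{t-1}]-y_t\|_\infty\le2/D\quad\text{and}\quad\operatorname{supp}y_t\subseteq\operatorname{supp}A[y_1,\dots,y_{t-1}].$$

For each key $\kappa$ of clean words that has a consistent hypothesis, let $w(\kappa)$ be the average of $A[\kappa]$ over all hypotheses consistent with $\kappa$. The learner's table lists the pairs $(\kappa,[f(w(\kappa))])$ in a fixed order. Each $A[\kappa]$ has support of size at most $JD$, so there are at most $B$ such keys.

**Lemma 7.** Suppose some hypothesis is consistent with $(y_1,\dots,y_M)$. Then, for all but at most $DJ$ indices $\ell$, the learner's table $\sigma$ satisfies
$$\|\sigma[y_1,\dots,y_{\ell-1}]-f(y_\ell)\|_\infty\le211/D.$$

*Proof.* Let $\kappa=(y_1,\dots,y_{\ell-1})$. Every $A[\kappa]$ is within distance $1$ of $y_\ell$. So if $\|w(\kappa)-y_\ell\|_\infty>3/D$, at least a $1/D$ fraction of the currently consistent hypotheses become inconsistent. There are fewer than $2^J$ hypotheses and one survives, so this happens at most $DJ$ times. At every other index, Lemma 5 and rounding give error at most $70\cdot3/D+1/D$. ∎

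### 5.4 The game

The action set is a finite $\eta$-net, in total variation, of the distributions on messages over $[q]$. Its size $k$ depends only on $\eta$.

Given a pure profile $a$, player $i$ publishes a random message over $V$ in four steps.

1. **Sample.** Draw $R$ independent messages from $a_i$. Delete the bottom level of each, and attach them to a new root. This gives a bundle over $[q]$. For $v\in V$, put
$$\omega_v=\frac1n\sum_j\Pr[z_j(v)\text{ occurs in the bundle of player }j].$$
2. **Decode.** Draw $\theta$ uniformly from $[\tau/2,\tau]$, and let $L=\{v:\omega_v>\theta\}$. If $z_i$ is injective on $L$, replace each $z_i(v)$ with $v\in L$ by $v$, and erase all other names. Otherwise erase all names. Let $Q$ be the law, given $\theta$, of the decoded bundle of a uniformly random player.
3. **Erase.** Independently draw $\theta'$ with $\ln\theta'$ uniform on $[\ln(2\tau),\ln\tau_1]$. Erase every name whose probability of occurring under $Q$ is at most $\theta'$.
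4. **Learn.** Run the learner on the resulting bundle, and put its table at the root.

Let $\Pi_i$ be the law of the published message. For a set $S$ of players, let $\Pi_S=\frac1n\sum_{i\in S}\Pi_i$, and write $\Pi(a)=\Pi_{[n]}$. The payoffs are
$$u_i(a)=\Big(1-\frac c{1+\eta}\,\mathrm{TV}\big(a_i,\ z_i\Pi(a)\big)\Big)^+,$$
where $z_i\Pi(a)$ is the image of $\Pi(a)$ under $z_i$.

Let $L^*(a)=\{v:\omega_v>\tau/2\}$. This set does not depend on $G$.

**Lemma 8.** We have $|L^*(a)|<m$. Consequently, a payoff query can be answered with fewer than $m$ vertex queries.

*Proof.* Suppose $L^*(a)$ contains $m$ names. By (3), $z_i$ is injective on them for all but an $m^2\zeta$ fraction of the players. So their weights $\omega_v$ sum to at most $s+m^3\zeta\le2s$. But the sum exceeds $m\tau/2\ge2s$, a contradiction.

The graph enters only through $f$, which is applied to vectors supported in $L^*(a)$. Now use Lemma 5(2). ∎

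**Lemma 9.** If $a$ and $a'$ differ in one player's action, then $\mathrm{TV}(\Pi(a),\Pi(a'))\le(1+\eta)/n$. Hence the game is $c/n$-large.

*Proof.* Write $E(Q)$ for the law obtained from $Q$ by the erasure step. We first show that
$$\mathrm{TV}(E(Q),E(Q'))\le(1+\eta/2)\,\mathrm{TV}(Q,Q').\tag{4}$$

Let $x_v$ and $x'_v$ be the probabilities that $v$ occurs under $Q$ and $Q'$. Couple $Q$ and $Q'$ optimally, and use the same $\theta'$. Two equal bundles become unequal only if they contain a name $v$ with $\theta'$ between $x_v$ and $x'_v$. For a given $v$, this has probability at most
$$\min(x_v,x'_v)\,\frac{|\ln x_v-\ln x'_v|}{4s/\eta}\le\frac{\eta}{4s}|x_v-x'_v|,$$
and probability zero if the minimum is zero. Since $\sum_v|x_v-x'_v|\le2s\,\mathrm{TV}(Q,Q')$, inequality (4) follows.

Now use the same $\theta$ for $a$ and $a'$, obtaining lists $L,L'$ and laws $Q,Q'$. If $L=L'$, then $\mathrm{TV}(Q,Q')\le1/n$. Each $\omega_v$ changes by at most $1/n$, so Lemma 8 gives
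$$\Pr[L\ne L']\le\frac{4m}{\tau n}.$$

Suppose $L\ne L'$. A name in just one of the lists has weight at most $\tau+1/n\le2\tau$ in both profiles, so the erasure step always removes it. We may therefore erase all names outside $L\cap L'$ beforehand, without changing $E(Q)$ or $E(Q')$.

After this, the two decodings agree for every player whose hash is injective on $L\cup L'$. By (3), the two laws are then within $1/n+2m^2\zeta$.

The learning step applies the same map in both profiles. Therefore
$$\mathrm{TV}(\Pi(a),\Pi(a'))\le\Big(1+\frac\eta2\Big)\Big(\frac1n+\frac{4m}{\tau n}\cdot2m^2\zeta\Big)=\frac{(1+\eta/2)(1+\eta/4)}n\le\frac{1+\eta}n.\qquad∎$$

### 5.5 No set of players predicts itself

Fix a pure profile $a$. Let $H$ consist of $L^*(a)$, the neighbours of its vertices, and $v_0$. Every name in a published message lies in $H$, and $|H|\le3m$. Call player $i$ *good* if $z_i$ is injective on $H$. By (3), at least $(1-\eta)n$ players are good.

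The *overlap* of two measures is $\mathrm{ov}(\mu,\mu')=\sum_x\min(\mu(x),\mu'(x))$.

**Proposition 10.** Suppose $L^*(a)$ contains no revealing vertex. Then every nonempty set $S$ of good players contains a player $i$ with $\mathrm{ov}(a_i,z_i\Pi_S)<\eta$.

*Proof.* Suppose the overlap is at least $\eta$ for every $i\in S$. We will construct an approximate fixed point of $f$ supported in $L^*(a)$. In this proof, $o(1)$ refers to $M\to\infty$ with $\eta$ fixed. All such bounds are uniform in $n$, $G$, $a$ and $S$.

**Step 1: genuine samples.** Define a measure on pairs (author, message) by $P(j,X)=\Pi_j(X)/n$ for $j\in S$. For $i\in S$, multiply $P(j,X)$ by
$$\min\Big(1,\ \frac{a_i(x)}{(z_i\Pi_S)(x)}\Big),\qquad x=z_i(X).$$
The resulting measure has mass equal to the overlap, which is at least $\eta$. Normalize it to a probability distribution $\rho_i$. Then $\rho_i\le P/\eta$, and $a_i$ dominates $\eta$ times the law of $z_i(X)$ under $\rho_i$.

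We may thus generate each of player $i$'s samples as follows. With probability $\eta$ it is *genuine*, meaning that it equals $z_i(X)$ for $(j,X)\sim\rho_i$. Otherwise it comes from some other distribution.

Player $i$ is good. So a genuine sample appears in her published message as $X$, with its bottom level deleted and some names erased.

**Step 2: a recurrent class.** Let $K(i,j)=\sum_X\rho_i(j,X)$. This is a Markov kernel on $S$ with $K(i,j)\le1/(\eta n)$. Let $\pi$ be a stationary distribution. Apply Lemma 6 with $\nu(j)=1/n$, and choose a class $C$ with $\pi(C)\ge1/N$.

Run the chain $I_0,I_1,\dots$ with $I_0\sim\pi(\cdot\mid C)$, and put
$$\mu=\mathbb E\,\Gamma_{I_0}=\mathbb E\,\rho_{I_1}.$$
Then $\mu\le P/\eta$, and $\|\Gamma_i-\mu\|_1\le\delta$ for all $i\in C$. Under $\mu$, the author has the law of $I_2$.

Define $C_2=C$ and, for $2\le d<h$,
$$C_{d+1}=C_d\cup\{i\in S:K(i,C_d)\ge1/(2h)\}.$$
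We claim that
$$\Pr[I_2\notin C_h]\le1/100.\tag{5}$$

By induction on $t$, a chain started outside $C_{2+t}$ visits $C$ within $t$ steps with probability at most $t/(2h)$. Hence
$$\Pr[I_2\notin C_h]\le2\Pr[I_2,\dots,I_h\notin C].$$
For the stationary chain, consider the events "in $C$ at time $t$, and outside $C$ at times $t+2,\dots,t+h$", for even $t\in[0,h]$. They are disjoint and equally likely, so each has probability at most $2/h$. Conditioning on a start in $C$ multiplies this bound by at most $N$. Thus $\Pr[I_2\notin C_h]\le4N/h$, which is (5).

**Step 3: the true transcript.** Write $\sigma_X$ for the root table of $X$. Let $\kappa_0$ be the empty key. For $\ell=1,\dots,M$, define
$$Y_\ell=\mathbb E_{(j,X)\sim\mu}\,\sigma_X[\kappa_{\ell-1}],\qquad y_\ell=[Y_\ell],\qquad\kappa_\ell=(y_1,\dots,y_\ell).$$
Let $U$ be the set of names occurring in $y_1,\dots,y_M$. We show that $U\subseteq L^*(a)$, and that names in $U$ are never erased from genuine samples.

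If $v\in U$, then $Y_\ell(v)\ge1/D$ for some $\ell$. So $v$ occurs in $\sigma_X$ with $\mu$-probability at least $1/D$. Since $\Pr[I_1=i]\le1/(\eta n)$,
$$\frac1n\sum_{i\in S}\rho_i(v\text{ occurs in }\sigma_X)\ge\frac\eta D.$$
Looking only at each player's first sample gives
$$\frac1n\sum_{i\in S}\Pr[z_i(v)\text{ occurs in the bundle of }i]\ge\frac{\eta^2}D>\tau_1.$$
Thus $v\in L$ for every $\theta$. All players in $S$ are good, so they decode $v$. Its probability under $Q$ therefore exceeds $\tau_1\ge\theta'$, and it survives the erasure step.

**Step 4: most messages contain a consistent hypothesis.** Say that a set $A$ of nodes *tracks* vectors $(x_\ell)_{\ell\le M}$ with error $e$ if, for every $\ell$,
$$A[\kappa_{\ell-1}](v)\le x_\ell(v)+e\ \text{ for all }v\in V,\qquad A[\kappa_{\ell-1}](v)\ge x_\ell(v)-e\ \text{ for all }v\in U.$$

Erasing names outside $U$ preserves tracking. Indeed, $\kappa_{\ell-1}$ contains no $*$ and only names from $U$. So the same table entry is looked up after the erasure, and only coordinates outside $U$ can decrease.

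Call a message *$d$-informed* if some nonempty set of nodes at depths between $1$ and $d$ tracks $(Y_\ell)$ with error $3\delta$.

*Claim.* For $2\le d\le h$ and $i\in C_d$, a message drawn from $\Pi_i$ is $d$-informed with probability $1-o(1)$.

We use two tail bounds. First, a player has fewer than $R_0$ genuine samples with probability at most $e^{-R_0/4}$. Second, the average of $R_0$ independent, identically distributed vectors in $W$ has expected Euclidean distance at most $R_0^{-1/2}\le\delta/2$ from its mean. By McDiarmid's inequality, this distance exceeds $\delta$ with probability at most $e^{-\delta^2R_0/8}$. Put
$$\xi=e^{-R_0/4}+Me^{-\delta^2R_0/8}.$$
Since $R_0=\lceil\ln^2M\rceil$, we have $R_0\xi=o(1)$.

Let $g_\ell(i)=\mathbb E_{(j,X)\sim\rho_i}\sigma_X[\kappa_{\ell-1}]$. Call $(j,X)$ *regular* if some set of exactly $R_0$ children of the root of $X$ tracks $(g_\ell(j))$ with error $\delta$. Using the first $R_0$ genuine samples of $j$ shows that $(j,X)$ is regular with probability at least $1-\xi$ when $X\sim\Pi_j$. Since $\rho_i\le P/\eta$, a pair drawn from any $\rho_i$ is regular with probability at least $1-\xi/\eta$.

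For the base case, let $i\in C$. With probability at least $1-\xi-R_0\xi/\eta$, both of the following hold.

- Her first $R_0$ genuine samples $(j_t,X_t)$ exist and are all regular.
- For every $\ell$, the average of the $g_\ell(j_t)$ is within $\delta$ of $\sum_jK(i,j)g_\ell(j)$.

The last vector equals $\mathbb E_{\Gamma_i}\sigma_X[\kappa_{\ell-1}]$, which is within $\delta$ of $Y_\ell$ in every coordinate. So the $R_0^2$ grandchildren witnessing regularity track $(Y_\ell)$ with error $3\delta$. This proves the claim for $d=2$.

For the inductive step, let $d<h$ and $i\in C_{d+1}\setminus C_d$. By the induction hypothesis and $\rho_i\le P/\eta$, a draw from $\rho_i$ is $d$-informed with probability at least $1/(2h)-o(1)$. Since $R\to\infty$, with probability $1-o(1)$ one of her samples is genuine and $d$-informed. Its witnessing nodes survive the deletion of the bottom level. So her message is $(d+1)$-informed, and the claim follows.

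By the claim, (5), and $\mu\le P/\eta$, a message drawn from $\mu$ is $h$-informed with probability at least $0.99-o(1)$.

In such a message, the witnessing set $A$ is consistent with $(y_1,\dots,y_M)$. To check this, recall that $3\delta<1/D$.

- If $y_\ell(v)>0$, then $v\in U$ and $Y_\ell(v)\ge1/D$. So $A[\kappa_{\ell-1}](v)$ is positive and within $2/D$ of $y_\ell(v)$.
- If $y_\ell(v)=0$, then $Y_\ell(v)<1/D$. So $0\le A[\kappa_{\ell-1}](v)\le2/D$.

**Step 5: a fixed point.** The root table of a published message is the learner's table for its bundle. Apply Lemma 7 and average over $\ell$. There is an index $\ell$ such that
$$\|\sigma_X[\kappa_{\ell-1}]-f(y_\ell)\|_\infty\le211/D$$
holds with $\mu$-probability at least $0.99-o(1)-DJ/M$. For large $M$, this probability is at least $0.98$.

Taking the expectation over $\mu$, and using $\|y_\ell-Y_\ell\|_\infty\le1/D$, gives
$$\|y_\ell-f(y_\ell)\|_\infty\le212/D+0.02<1/20.$$
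By Lemma 5, $\operatorname{supp}y_\ell$ contains a revealing vertex. But $\operatorname{supp}y_\ell\subseteq U\subseteq L^*(a)$, a contradiction. ∎

### 5.6 Completing the proof

Suppose $L^*(a)$ contains no revealing vertex. Starting with the set of all good players, repeatedly remove the player supplied by Proposition 10. This orders the good players as $i_1,i_2,\dots$.

When $i_t$ is removed, the players outside the current set contribute mass at most $t/n+\eta$ to $\Pi(a)$. Overlap is subadditive in its second argument, so
$$\mathrm{TV}\big(a_{i_t},z_{i_t}\Pi(a)\big)=1-\mathrm{ov}\big(a_{i_t},z_{i_t}\Pi(a)\big)\ge1-t/n-2\eta.$$

Any player $i$ can deviate to an action within $\eta$ of $z_i\Pi(a)$. By Lemma 9, she then earns at least $1-c(\eta+2/n)$. So for large $n$, the regret of $i_t$ is at least
$$\min\big(1,\ c(1-t/n)\big)-5c\eta.$$

There are at least $(1-\eta)n$ good players. For $\eta$ small enough, the maximum regret at $a$ therefore exceeds $\varepsilon_{\rm WS}(c)-\alpha/2$, and the average regret exceeds $\varepsilon_{\rm NE}(c)-\alpha/2$.

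Now take an algorithm for either problem in Theorem 1(b). Run it on the game built from the random graph of Lemma 4, answering each payoff query with fewer than $m$ vertex queries. Sample a pure profile $a$ from its output, and query all of $L^*(a)$.

If the algorithm succeeds, purification shows that, with probability $1-o(1)$, the profile $a$ violates one of the two regret bounds above. Then $L^*(a)$ contains a revealing vertex. Since $|V|=2^{\Omega(n)}$, Lemma 4 proves Theorem 1(b). ∎

### 5.7 Proof of Theorem 3

The PPAD-complete problem End-of-Line asks for an end of a graph $G$ on $\{0,1\}^d$ given by circuits. Loops and 2-cycles can be deleted. To make our reduction polynomial, we need explicit hash maps for which $L^*(a)$ is efficiently computable.

Let $\mathbb F$ be a field of characteristic two with $|\mathbb F|=\Theta(d)$ and $|\mathbb F|/d$ sufficiently large. Let $V$ be the set of polynomials over $\mathbb F$ of degree less than $d$. It contains a copy of $\{0,1\}^d$, and we make the other vertices isolated.

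The players are the pairs $(x,g)$, where $x\in\mathbb F$ and $g:\mathbb F\to\mathbb F_2^{\log_2q}$ is $\mathbb F_2$-linear. There are polynomially many of them. Put $z_{(x,g)}(v)=g(v(x))$. Two distinct names collide for at most a $d/|\mathbb F|+1/q\le\zeta$ fraction of the players, so (3) holds.

Call $(x,y)\in\mathbb F^2$ *heavy* if, for a uniformly random $g$, the name $g(y)$ occurs in the bundle of player $(x,g)$ with probability greater than $\tau/4$. The count in Lemma 8 shows that each $x$ has fewer than $2m$ heavy points. These can be enumerated. Every $v\in L^*(a)$ passes through at least $\tau|\mathbb F|/4$ heavy points.

Given $t$ points, the Guruswami–Sudan algorithm [11] lists in polynomial time all polynomials of degree at most $d$ passing through more than $\sqrt{dt}$ of them. We have $\tau|\mathbb F|/4>\sqrt{2md|\mathbb F|}$, so this computes $L^*(a)$.

Payoffs can now be computed to accuracy $n^{-2}$ in polynomial time. Running the construction with a slightly smaller $c$ absorbs the rounding. By Section 5.6, a pure equilibrium yields an end of $G$. A mixed equilibrium does so after sampling. ∎

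## 6. Two actions: proof of Theorem 2

In this section, inner products and the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are normalized to be averages over coordinates. Constants are independent of those in Section 5.

### 6.1 The lower bound

Let $\tau=1/40$, $R=400$ and $m=\lfloor n/R\rfloor$. By random choice, there are vectors $z_v\in\{\pm1\}^m$, indexed by a set $V$ of size $2^{\Omega(n)}$, with $|\langle z_u,z_v\rangle|\le\tau^2/2$ for all $u\ne v$.

Index $mR$ of the players by pairs $(j,l)\in[m]\times[R]$, with actions $a_{j,l}\in\{\pm1\}$. The other players receive payoff zero and are ignored. For a pure profile, define
$$x_j=\frac1R\sum_la_{j,l},\qquad \tilde w_v=(\langle x,z_v\rangle-\tau)^+,\qquad w=\frac{\tilde w}{\max(1,\sum_v\tilde w_v)},\qquad F=\sum_vf(w)_v\,z_v.$$

If $\tilde w$ has $t$ nonzero coordinates, Cauchy–Schwarz gives $t\tau\le\sqrt{t+t^2\tau^2/2}$. So $t\le2/\tau^2$, and $F$ can be computed with $O(1)$ vertex queries.

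One player changes each $\langle x,z_v\rangle$ by $O(1/n)$. By the sparsity of $\tilde w$ and Lemma 5, she changes each $F_j$ by at most $C/n$, for an absolute constant $C\ge4$.

Let $\theta_l=-1+(2l-1)/R$, and pay player $(j,l)$
$$\tfrac12+a_{j,l}(F_j-\theta_l)/C.$$
This game is $1/n$-large and has payoffs in $[0,1]$.

Suppose the average regret at $a$ is at most $\varepsilon_1=1/(2R^2C)$. Call $(j,l)$ *wrong* if $a_{j,l}(F_j-\theta_l)\le-1/R$. A wrong player has regret at least $2/(RC)-1/n\ge1/(RC)$. Since $mR\ge n/2$, at most a $1/R$ fraction of the $mR$ players are wrong.

For each $j$, at most one $l$ has $|F_j-\theta_l|<1/R$. Also, the average of $\operatorname{sign}(F_j-\theta_l)$ over $l$ is within $1/R$ of $F_j$. Together these facts give $\|x-F\|_1\le5/R$. So for all $v$,
$$|\langle x,z_v\rangle-f(w)_v|\le5/R+\tau^2/2\le\tau.$$

It follows that $f(w)_v-2\tau\le\tilde w_v\le f(w)_v$. Hence $w=\tilde w$ and $\|f(w)-w\|_\infty\le1/20$. By Lemma 5, $\operatorname{supp}w$ contains a revealing vertex. Purification and Lemma 4 now prove part (a), with $\varepsilon_0=\varepsilon_1/2$. ∎

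### 6.2 The upper bound

The bound $1/8$ corresponds to a contracting response map. The next lemma, a finite analogue of Darbo's theorem on condensing maps, shows that any Lipschitz constant below $2$ is enough.

**Lemma 11.** Fix $K<2$ and $\alpha>0$. Suppose $F:[0,1]^n\to[0,1]^n$ satisfies
$$\|F(x)-F(x')\|_\infty\le K\|x-x'\|_1.$$
Then a point with $\|F(x)-x\|_\infty\le\alpha$ can be found from $O_{K,\alpha}(1)$ evaluations of $F$, each accurate in $\|\cdot\|_\infty$ to within a constant $\delta=\delta(K,\alpha)>0$.

*Proof.* Let $\delta=1/g$ for a large integer $g$. We maintain a partition of $[n]$, initially trivial. At step $t$, let $E_t$ denote averaging over its cells.

By Brouwer's theorem, $E_tF$ has a fixed point that is constant on cells. Evaluate $F$ at all cell-constant vectors whose entries are multiples of $\delta$. This finds a point $x_t$, with estimate $y_t$ of $F(x_t)$, such that
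$$\|x_t-E_ty_t\|_\infty\le4\delta.$$
Then split each cell into at most $g+1$ parts, so that $y_t$ varies by at most $\delta$ on each. After $T$ steps, output the $x_t$ minimizing $\|x_t-y_t\|_\infty$. The number of evaluations depends only on $T$ and $g$.

Colour each pair $\{s,t\}$ of steps by $\lfloor\|x_s-x_t\|_1/\delta\rfloor$. For $T=T(g)$ large enough, Ramsey's theorem gives $g^2+1$ steps whose pairwise distances all lie in one interval $[\rho,\rho+\delta]$. Renumber these steps $1,\dots,g^2+1$ in order. Their estimates satisfy
$$\|y_s-y_t\|_\infty\le\rho':=K\rho+4\delta.$$

Let $Z_t$ be the smallest axis-parallel box containing $y_1,\dots,y_t$. Its sides have length at most $\min(\rho',1)$. The mean side length is nondecreasing in $t$, so for some $t$ it grows by at most $\delta$ between $t$ and $t+g$.

Let $t<s\le t+g$. Then $y_s$ is within $\|\cdot\|_1$-distance $\delta$ of $Z_t$. The lower and upper corners of $Z_t$ vary by at most $\delta$ on each cell at step $s$. So $E_sy_s$ is within $2\delta$ of $Z_t$, and $x_s$ is within $6\delta$ of $Z_t$.

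The mean pairwise distance of $g$ points in an interval of length $\ell\le1$ is at most $\ell g/(2(g-1))\le\ell/2+\delta$. Apply this in each coordinate to the projections of $x_{t+1},\dots,x_{t+g}$ onto $Z_t$. We obtain
$$\rho\le\rho'/2+13\delta=K\rho/2+15\delta.$$
Thus $\rho\le30\delta/(2-K)$, and $\rho'=O_K(\delta)$.

Finally, $\|y_2-y_1\|_\infty\le\rho'$ and $\|E_2y_1-y_1\|_\infty\le\delta$. So $\|x_2-y_2\|_\infty\le2\rho'+5\delta$. The output therefore has $\|F(x)-x\|_\infty=O_K(\delta)$, which is at most $\alpha$ for large $g$. ∎

To prove part (b), choose $1/16<\varepsilon'<\varepsilon$. Identify a profile with the vector $x\in[0,1]^n$ of probabilities of action $1$. Let $\Delta_i(x)=u_i(1,x_{-i})-u_i(0,x_{-i})$, and let $F_i(x)$ be
$$\tfrac12+\frac{\Delta_i(x)}{16\varepsilon'},\quad\text{truncated to }[0,1].$$
By (1), $F$ satisfies Lemma 11 with $K=1/(8\varepsilon')<2$. By Section 2, each approximate evaluation costs $O(1)$ queries.

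Playing $F_i(x)$ against $x_{-i}$ has regret
$$|\Delta_i|\Big(\frac12-\frac{|\Delta_i|}{16\varepsilon'}\Big)^+\le\varepsilon'.$$
So any $x$ with $\|F(x)-x\|_\infty\le\varepsilon-\varepsilon'$ is an $\varepsilon$-NE. ∎
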